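\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CI}{\mathcal I}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\oW}{\overline W}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\title[2-step nilpotent ergodic averages: a short proof]{Limits of 2-step nilpotent ergodic averages\\ for distinct-degree polynomials: a short proof}
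\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Koutsogiannis, Kuca, and Sun that totally ergodic transformations generating a 2-step nilpotent group are jointly ergodic along nonconstant integer polynomials of distinct degrees. We also recover in full their Host-Kra seminorm estimates for these averages, which assume no ergodicity. The argument rests on a Cauchy-Schwarz lemma for nilpotent groups and on an induction on the subgroup that fixes a dual function. It uses no concatenation theorem, no earlier seminorm estimates for polynomial averages, and no structure theory beyond that of a single transformation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: the limit in Walsh's theorem}
Let $T_1,\ldots,T_\ell$ be invertible measure-preserving transformations of a standard probability space $(X,\CX,\mu)$. The system $(X,\CX,\mu,T_1,\ldots,T_\ell)$ is \emph{(2-step) nilpotent} if the group $\langle T_1,\ldots,T_\ell\rangle$ is. Polynomial averages on nilpotent systems always converge.

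\begin{theorem}[Norm convergence {\cite[Theorem 5.1]{W12}}, see also \cite{ZK16}]\label{T: Walsh}
In a nilpotent system, let $f_1,\ldots,f_k\in L^\infty(\mu)$, and let $g_1,\ldots,g_k$ be sequences of the form $S_1^{q_1(n)}\cdots S_r^{q_r(n)}$, with $S_i$ in the acting group and $q_i$ integer-valued polynomials. Then the averages of $g_1(n)f_1\cdots g_k(n)f_k$ over $M<n\leq N$ converge in $L^2(\mu)$ as $N-M\to\infty$.
\end{theorem}

The proof of this theorem does not identify the limit. Bergelson and Leibman \cite{BL02} described it for two linear iterates. The case of 2-step nilpotent systems and iterates of distinct degrees was treated recently by Koutsogiannis, Kuca, and Sun \cite{KKS}. Our purpose is to give a much shorter proof of their two main theorems.

\subsection{Joint ergodicity and seminorm estimates}
A transformation is \emph{totally ergodic} if all of its nonzero powers are ergodic.

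\begin{theorem}[Joint ergodicity {\cite[Theorem 1.5]{KKS}}]\label{T: joint}
Let $(X,\CX,\mu,T_1,\ldots,T_\ell)$ be a 2-step nilpotent system in which every $T_j$ is totally ergodic, and let $p_1,\ldots,p_\ell\in\Z[n]$ be nonconstant and of distinct degrees. Then for all $f_1,\ldots,f_\ell\in L^\infty(\mu)$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N T_1^{p_1(n)}f_1\cdots T_\ell^{p_\ell(n)}f_\ell=\prod_{j=1}^\ell\int f_j\,d\mu\quad\text{in }L^2(\mu).
\]
\end{theorem}

For a single transformation this goes back to Frantzikinakis and Kra \cite{FrKr05}, and for commuting ones to Frantzikinakis and Kuca \cite{FrKu25}. Both papers allow all polynomials that are linearly independent modulo constants. The main step towards Theorem~\ref{T: joint} is the following estimate, whose commuting case is due to Chu, Frantzikinakis, and Host \cite{CFH11}.

\begin{theorem}[Seminorm estimates {\cite[Theorem 1.6]{KKS}}]\label{T: seminorm}
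For all $d,\ell\in\N$ there is $s\in\N$ with the following property. Let $(X,\CX,\mu,T_1,\ldots,T_\ell)$ be a 2-step nilpotent system, let $p_1,\ldots,p_\ell\in\Z[n]$ satisfy $0<\deg p_1<\cdots<\deg p_\ell\leq d$, and let $f_1,\ldots,f_\ell\in L^\infty(\mu)$. If $\nnorm{f_j}_{s,T_j}=0$ for some $j$, then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N T_1^{p_1(n)}f_1\cdots T_\ell^{p_\ell(n)}f_\ell=0\quad\text{in }L^2(\mu).
\]
\end{theorem}

We use no result of \cite{KKS}. Apart from Theorem~\ref{T: Walsh} and basic properties of box seminorms, we quote only the structure theorem for one transformation (Theorem~\ref{T: structure}) and the reduction of equidistribution on nilmanifolds to tori (Theorem~\ref{T: torus}).

\subsection{Notation and conventions}
We fix $d$ and $\ell$. Constants in the $O(\cdot)$ notation depend only on $d$, $\ell$, and the parameters in the subscript. We write $\N_0=\N\cup\{0\}$ and $\T=\mathbb R/\Z$, and we let $\E_nF(n)$ be the limit of the averages of $F$ over intervals whose lengths tend to infinity. For functions, this limit is taken in $L^2$.

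We identify a transformation $T$ with the operator $Tf=f\circ T$, and \emph{products are products of operators}. The $\sigma$-algebra of $T$-invariant sets is $\CI(T)$. Two functions \emph{correlate} if their product has nonzero integral. Empty products equal $1$. By linearity and property (B4) below, it suffices to prove both theorems for real functions, so functions are real-valued until Section~\ref{S: equidistribution}.

\section{Outline of the paper and new ideas}

The proof in \cite{KKS} has four parts. A PET induction, which carries four conditions on the polynomial family from step to step, leads to an average of commuting transformations. That average is estimated by a seminorm smoothing argument built on \cite{DFKS24} and on a relative concatenation theorem. The Host-Kra factors of the $T_j$ are then placed inside a common pronilsystem, using the structure theorem of Candela and Szegedy \cite{CS23} and a rigidity theorem of Parry. Finally, an equidistribution theorem is proved on nilsystems. We replace these by the three steps below.

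\subsection{PET as a single lemma}
We regard the sequence $g(n)f$ as one function on a larger space, on which polynomial sequences and the shift $\sigma\colon n\mapsto n+1$ generate a nilpotent group. Related constructions appear in \cite{A15,HSY23,L05}. This function is invariant under $g\sigma g^{-1}$. The PET induction of Bergelson \cite{B87} and Leibman \cite{L98} then becomes a statement about removing invariant functions from an integral, Lemma~\ref{L: elimination}. The lemma respects \emph{every} Zariski open condition, so there is nothing to track between its steps.

\subsection{Induction on the invariance group}
Consider $\E_nT^nf_1\cdot S^{n^2}f_2$, where $TS=STR$ with $R$ central. Relative to $f_2$, the function $f_1$ is moved by $g(n)=S^{-n^2}T^n$. With $\partial g(n):=g(n)g(n+1)^{-1}$, we find
\[
\partial g(n)=S^{2n+1}T^{-1}R^{-(n+1)^2},\qquad \partial^2g(n)=S^{-2}R^{2n+3}.
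\]
Differencing thus leads into the abelian group $A=\langle S,R\rangle$, where the exponent of $S$ is linearly independent of that of $R$. Both observations are due to \cite{KKS}, where the second is called distinguishability. The difficulty is that $R$ carries the higher degree, so PET detects $R$ while we want $S$.

If $f_2$ were $R$-invariant, however, we could measure degrees modulo $R$, and $S$ would lead. More generally, for a function invariant under a subgroup $W\leq A$ that contains no nonzero power of $S$, we obtain control along \emph{some} directions outside $W$. We need not know which ones. Each of them enlarges $W$, and an induction on the rank of $A/W$ exchanges them all for $S$. This is the main new idea, and it occupies Section~\ref{S: abelian}. Working with dual functions follows \cite{Fr23,PP24}, exchanging directions one at a time follows the seminorm smoothing of \cite{FrKu25}, and the use of products of dual functions is in the spirit of \cite{TZ16}. Section~\ref{S: PET} deduces Theorem~\ref{T: seminorm}, treating the functions in decreasing order of degree as in \cite{CFH11}.

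\subsection{Polynomial phases}
We build no common nilsystem. Instead, we apply the reduction of \cite{FrKr05} to each $T_j$ separately. This leaves only quasi-eigenfunctions, and a short computation shows that they are polynomial phases for the whole group. The linear algebra that finishes Section~\ref{S: equidistribution} is a coordinate-free form of the arguments in \cite{FrKr05} and \cite[Section 9]{KKS}.

\section{Seminorms, factors, and polynomial sequences}

\subsection{Box seminorms and Host-Kra factors}
For a list $\bu=(u_1,\ldots,u_r)$ of commuting transformations, the measure $\mu_\bu$ on $X^{2^r}$ is defined by $\mu_\emptyset=\mu$ and $\mu_{\bu,v}=\mu_\bu\times_{\CI(v)}\mu_\bu$, where $v$ acts diagonally. Its marginals equal $\mu$, and it is invariant under the diagonal action of any transformation commuting with the $u_i$. We set
\[
\nnorm{f}_\bu:=\Bigl(\int f^{\otimes 2^r}\,d\mu_\bu\Bigr)^{1/2^r},\qquad \nnorm f_\emptyset:=\int f\,d\mu,
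\]
and write $\nnorm f_{s,T}$ when the list consists of $s$ copies of $T$. The following facts are standard and need no ergodicity; see \cite{H09} and \cite[Section 2.2]{CFH11}.
\begin{enumerate}[(B1)]
\item For $r\geq1$, $\nnorm\cdot_\bu$ is a seminorm bounded by the $L^{2^r}$ norm. It is unchanged when the list is permuted, and it does not decrease when the list is extended.
\item We have $\nnorm f_v=\norm{\E(f|\CI(v))}_{L^2}$, and
\[
\nnorm f_{\bu,v}^{2^{r+1}}=\E_h\nnorm{f\cdot v^hf}_\bu^{2^r},\qquad \nnorm f_{\bu,\bv}^{2^r}=\nnorm{f^{\otimes 2^r}}_\bv,
\]
the last seminorm being taken with respect to $\mu_\bu$.
\item If each $f_i$ is $u_i$-invariant and bounded by $1$, then $|\int f f_1\cdots f_r\,d\mu|\leq\nnorm f_\bu$ for $r\geq1$. This follows from $r$ applications of the Cauchy-Schwarz inequality.
\item The Host-Kra factor $\CZ_s(T)$ satisfies $\E(f|\CZ_s(T))=0$ if and only if $\nnorm f_{s+1,T}=0$. We have $\CI(T)=\CZ_0(T)\subseteq\CZ_1(T)\subseteq\cdots$, and $\CZ_s(T)$ contains every factor on whose bounded functions $\nnorm\cdot_{s+1,T}$ is a norm.
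\end{enumerate}

An \emph{$s$-step nilsequence} is a uniform limit of sequences $\Psi(b^ny)$, where $b$ is a rotation of an $s$-step nilmanifold and $\Psi$ is continuous.

\begin{theorem}[Structure theorem for one transformation]\label{T: structure}
Let $s\in\N$.
\begin{enumerate}[(i)]
\item \textup{\cite{HK05,HK18}} If $T$ is ergodic, then $\CZ_s(T)$ is an inverse limit of ergodic $s$-step nilsystems. On any such inverse limit, $\nnorm\cdot_{s+1,T}$ is a norm.
\item \textup{\cite[Proposition 3.1 and the remark after it]{CFH11}} For any $T$, every bounded $\CZ_s(T)$-measurable function is an $L^1$ limit of bounded functions $f$ with the following property: for a.e.\ $x$ and all nonconstant $p\in\Z[n]$, the sequence $f(T^{p(n)}x)$ is an $(s\deg p)$-step nilsequence.
\end{enumerate}
\end{theorem}

\subsection{The group of polynomial sequences}
Let $H$ be the free 2-step nilpotent group on the generators $T_1,\ldots,T_\ell$, and let $H_2=[H,H]$. Each element of $H$ has a unique expression
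\[
\prod_jT_j^{a_j}\prod_{i<j}[T_i,T_j]^{a_{ij}}.
\]
Under multiplication the $a_j$ add, and the $a_{ij}$ add up to a bilinear term in the $a_j$. Hence the sequences $g\colon\Z\to H$ whose exponents $a_j(n)$ and $a_{ij}(n)$ are integer-valued polynomials of degree at most $3d$ and $6d$, respectively, form a group $P$. Put
\[
\Gamma:=P\rtimes\langle\sigma\rangle,\qquad (\sigma g\sigma^{-1})(n):=g(n+1),
\]
with $\sigma$ of infinite order. Recalling that $\partial g(n)=g(n)g(n+1)^{-1}$, we have
\begin{equation}\label{E: conjugation}
w\sigma w^{-1}=(\partial g)\sigma\quad\text{for } w=g\sigma^a\in\Gamma.
\end{equation}
There is a central series $\Gamma=\Gamma_1\supseteq\cdots\supseteq\Gamma_c=\{1\}$ with $c=O(1)$. To obtain it, take $\Gamma_2=P$, lower the permitted degree of the $a_j$ one unit at a time until they vanish, and then do the same for the $a_{ij}$.

We identify $\Gamma$ with some $\Z^N$ by expanding the exponents of $g$ in the basis $\binom ni$ and recording the power of $\sigma$. Multiplication and inversion are then polynomial maps. So is $h\mapsto\gamma^h$ on $\N_0$ for each $\gamma\in\Gamma$, because the coordinates of
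\[
(g\sigma^a)^h=g(n)g(n+a)\cdots g(n+(h-1)a)\,\sigma^{ah}
\]
are iterated sums of polynomials. A subset $U$ of a subgroup $K\leq\Gamma$ is \emph{open in $K$} if $K\setminus U$ is the set of common zeros in $K$ of a family of polynomials. We need only one property of such sets: a polynomial map $\N_0\to K$ that sends some $h$ into $U$ sends all but finitely many $h$ into $U$.

\subsection{The system of sequences}\label{SS: Omega}
For a subgroup $L\leq H$, let $P_L$ consist of the $L$-valued members of $P$, and let $\Gamma_L:=P_L\rtimes\langle\sigma\rangle$. An \emph{$L$-system} is a standard probability space $(X,\CX,\mu)$ with a measure-preserving action of $L$. The systems in Theorems~\ref{T: joint} and~\ref{T: seminorm} are $H$-systems.

Given an $L$-system, let $\CA$ be the algebra of sequences $F\colon\Z\to L^\infty(\mu)$ generated by the sequences $g(n)f$ with $g\in P_L$ and $f\in L^\infty(\mu)$. The group $\Gamma_L$ acts on $\CA$ by the automorphisms
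\[
(gF)(n):=g(n)F(n),\qquad(\sigma F)(n):=F(n+1).
\]
They preserve the positive functional $F\mapsto\int\E_nF(n)\,d\mu$, which is well defined by Theorem~\ref{T: Walsh}. By the Gelfand representation, we may therefore regard the members of $\CA$ as bounded functions on a probability space $(\Omega,\lambda)$ with a measure-preserving action of $\Gamma_L$, in such a way that
\[
\int F\,d\lambda=\int\E_nF(n)\,d\mu.
\]
Since $L^2(\lambda)$ is separable, we may take $\Omega$ to be standard. We identify $f\in L^\infty(\mu)$ with a constant sequence. Thus $\sigma f=f$, and $gf$ is the sequence $g(n)f$, which is invariant under $g\sigma g^{-1}$.

For $F\in\CA$, Theorem~\ref{T: Walsh} says that $\frac1M\sum_{h=1}^MF(n+h)\to\E_hF(h)$ in $L^2(\mu)$, uniformly in $n$. Consequently, for all $F,F'\in\CA$,
\begin{align}
\bigl(\E_nF'(n)\bigr)\bigl(\E_nF(n)\bigr)&=\lim_{M\to\infty}\frac1M\sum_{h=1}^M\E_n\bigl(F'(n)F(n+h)\bigr),\label{E: product}\\
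\E_nF(n)&=\lim_{M\to\infty}\frac1M\sum_{h=1}^M\E_nF(n^3+h).\label{E: time change}
\end{align}

\begin{lemma}\label{L: structured}
Let $X$ be an $H$-system, let $s\in\N$, and let $p\in\Z[n]$ satisfy $1\leq\deg p\leq3d$. If $f\in L^\infty(\mu)$ is $\CZ_s(T_j)$-measurable, then $F=T_j^pf$ is $\CZ_{3ds}(\sigma)$-measurable.
\end{lemma}

\begin{proof}
Put $t=3ds$. The map $f\mapsto F$ is an $L^1$ isometry, so by Theorem~\ref{T: structure}(ii) we may assume that $f(T_j^{p(n)}x)$ is a $t$-step nilsequence for a.e.\ $x$. Such a sequence is generic for a shift-invariant measure $\nu_x$ on $\mathbb R^\Z$, and the resulting system is a factor of an inverse limit of ergodic $t$-step nilsystems. Hence the seminorm $\nnorm\cdot_{t+1}$ of the shift is a norm on $L^\infty(\nu_x)$.

By the definition of $\lambda$, the law of $(\sigma^mF)_{m\in\Z}$ is $\nu=\int\nu_x\,d\mu(x)$. By (B2) and bounded convergence, $\nnorm\Psi_{t+1}^{2^{t+1}}$ computed for $\nu$ is the integral of the same quantity computed for $\nu_x$, for every bounded Borel function $\Psi$. So $\nnorm\cdot_{t+1}$ is a norm on $L^\infty(\nu)$, and (B4) applies to the factor generated by $F$.
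\end{proof}

\section{The Cauchy-Schwarz lemma}

The following lemma contains all the PET induction that we need. Let $\Omega$ be built from an $L$-system as in Section~\ref{SS: Omega}.

\begin{lemma}[Elimination]\label{L: elimination}
Let $U$ be open in a subgroup $K\leq\Gamma_L$, and let $s\in\N_0$. Let $\Phi,F_1,\ldots,F_k\in L^\infty(\lambda)$, where $F_i$ is $\CZ_s(\gamma_i)$-measurable for some $\gamma_i\in U$. If $\int\Phi F_1\cdots F_k\,d\lambda\neq0$, then
\[
\int\Phi\cdot w_1\Phi\cdots w_r\Phi\,d\lambda\neq0
\]
for some $r=O_{k,s}(1)$ and $w_1,\ldots,w_r\in U$.
\end{lemma}

\begin{proof}
Call a product \emph{admissible} if it has the form
\[
\Phi\cdot\prod_{i=1}^rw_i\Phi\cdot\prod_{\delta\in E}F_\delta,
\]
where $w_i\in U$, the set $E\subseteq U$ is finite, and $F_\delta$ is bounded and $\CZ_s(\delta)$-measurable. Functions attached to the same $\delta$ are always multiplied into one. We are given an admissible product with nonzero integral, and we want one with $E=\emptyset$.

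\smallskip
\emph{Step 1: eliminating an element $\gamma\in E$.} Write the product as $JF_\gamma$. Then $J$ is admissible, and $\nnorm J_{s+1,\gamma}\neq0$ by (B4). By (B2), we have $\nnorm{J\cdot\gamma^hJ}_{s,\gamma}\neq0$ for infinitely many $h\in\N$. The factors of $\gamma^hJ$ are $\gamma^h\Phi$, the functions $\gamma^hw_i\Phi$, and the $\CZ_s(\gamma^h\delta\gamma^{-h})$-measurable functions $\gamma^hF_\delta$ with $\delta\neq\gamma$. The polynomial maps
\[
h\mapsto\gamma^h,\qquad h\mapsto\gamma^hw_i,\qquad h\mapsto\gamma^h\delta\gamma^{-h}
\]
take a value in $U$ at $h=1$, $h=0$, and $h=0$, respectively. We can therefore choose $h$ so that $J\cdot\gamma^hJ$ is also admissible.

After $s+1$ such doublings we reach an admissible product with nonzero integral. The number of factors has been multiplied by at most $2^{s+1}$. The new set $E$ consists of conjugates of members of $E\setminus\{\gamma\}$ by powers of $\gamma$, so it does not contain $\gamma$.

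\smallskip
\emph{Step 2: the order of eliminations.} We show by downward induction on $t$ that, for each coset $C$ of $\Gamma_t$, we can make $E$ disjoint from $C$ by $O_{|E|,s}(1)$ eliminations of elements of $C$. The case $t=1$ proves the lemma.

For $t=c$ the coset is a point, and Step 1 applies. Let $t<c$. The elements of $C$ commute modulo $\Gamma_{t+1}$, so conjugation by any of them maps each coset $C'\subseteq C$ of $\Gamma_{t+1}$ onto itself. Thus, once $E$ is disjoint from such a $C'$, eliminating elements of $C$ keeps it so. At most $|E|$ of these cosets meet $E$ at the start, and we clear them one after another by the induction hypothesis.
\end{proof}

\section{Seminorm estimates in the commutative setting}\label{S: abelian}

Fix one of the generators $S=T_m$, and let $A:=\langle S,H_2\rangle$. This is a normal subgroup of $H$, and it is free abelian of rank $O(1)$. In this section all systems are $A$-systems.

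\subsection{Dual functions}
For a subgroup $W\leq A$, let $\oW$ be the group of elements of $A$ with a nonzero power in $W$. Then $\oW/W$ is finite and $A/\oW$ is free abelian. For $g\in P_A$, let $\deg_Wg$ be the degree of the image of $g$ in the vector space $(A/\oW)\otimes\Q$.

\begin{definition}[Dual functions]
A \emph{$(W,k)$-dual function} is a limit
\[
\E_n\,g_1(n)f_1\cdots g_r(n)f_r
\]
with $0\leq r\leq k$, $f_i\in L^\infty(\mu)$, $g_i\in P_A$, and $\deg_Wg_i\geq2$ for all $i$. We let $\CD_k(X)$ be the space of those $f\in L^\infty(\mu)$ that lie in the $L^1$-closed linear span of the $(W,k)$-dual functions for \emph{every} $W\leq A$ with $S\notin\oW$.
\end{definition}

\begin{lemma}\label{L: stability}
Let $f\in\CD_k(X)$, $f'\in\CD_{k'}(X)$, and $v\in A$. Then $ff'\in\CD_{k+k'}(X)$ and $\E(f|\CI(v))\in\CD_k(X)$. If $\pi\colon Y\to X$ is a factor map of $A$-systems, then $f\circ\pi\in\CD_k(Y)$.
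\end{lemma}

\begin{proof}
Fix $W$. Shifting $n$ preserves $\deg_W$. So by \eqref{E: product}, the product of a $(W,k)$-dual function and a $(W,k')$-dual function lies in the closed span of the $(W,k+k')$-dual functions. This extends to $ff'$ by approximating one bounded factor at a time. Since $A$ is abelian, $v$ maps $(W,k)$-dual functions to $(W,k)$-dual functions, and the second assertion follows from the mean ergodic theorem. The third holds because dual functions lift to dual functions.
\end{proof}

\subsection{Control in unspecified directions}

\begin{proposition}\label{P: some directions}
Let $f\in L^\infty(\mu)$ be $W$-invariant, and suppose that $f$ correlates with a $(W,k)$-dual function. Then $\nnorm f_{v_1,\ldots,v_r}\neq0$ for some $r=O_k(1)$ and $v_1,\ldots,v_r\in A\setminus\oW$.
\end{proposition}

\begin{proof}
For $e=6d$, the hypothesis gives $O_k(1)$ sequences $g_i\in P_A$ and bounded functions $f_i$ with
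\begin{equation}\label{E: degree e}
\int f\cdot\prod_ig_if_i\,d\lambda\neq0,\qquad 2\leq\deg_Wg_i\leq e.
\end{equation}
Suppose that \eqref{E: degree e} holds for some $e\geq2$. Let $K$ be the group of all $g\sigma^a\in\Gamma_A$ with $\deg_Wg\leq e-1$. Let $\kappa(g\sigma^a)\in(A/\oW)\otimes\Q$ be the coefficient of $n^{e-1}$ in the image of $g$; this is a homomorphism on $K$. Call an index $i$ \emph{low} if $g_i\in K$, and put
\[
\Phi:=f\cdot\prod_{i\text{ low}}g_if_i,\qquad U:=\{w\in K\colon \kappa(w)\neq0\text{ and }\kappa(wg_i)\neq0\text{ for all low }i\}.
\]
The set $U$ is open in $K$. If $i$ is not low, then $g_if_i$ is invariant under $\gamma_i=(\partial g_i)\sigma\in K$, and $\kappa(\gamma_i)\neq0$. Hence some power of $\gamma_i$ lies in $U$. Lemma~\ref{L: elimination} with $s=0$ gives $\int\Phi\cdot\prod_jw_j\Phi\,d\lambda\neq0$ for $O_k(1)$ elements $w_j\in U$.

Since $\sigma$ fixes $f$ and the $f_i$, every factor of $w_j\Phi$ has the form $gf$ or $gf_i$ with $\deg_Wg=e-1$. If $e\geq3$, we have obtained \eqref{E: degree e} with $e-1$ in place of $e$, and we repeat the argument. When $e=2$ there are no low indices, so $\Phi=f$, and we end with
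\[
\int f\cdot g_1f\cdots g_rf\,d\lambda\neq0,\qquad \deg_Wg_j=1,\quad r=O_k(1).
\]

If $r=0$, we are done. Otherwise write $g_j(n)=\prod_iu_{j,i}^{\binom ni}$ with $u_{j,i}\in A$. Here $u_{j,1}\notin\oW$, while $u_{j,i}\in\oW$ for $i\geq2$. Binomial coefficients are periodic modulo $|\oW/W|$, so there is $q\in\N$ such that
\[
g_j(n+q)\in v_jg_j(n)W\quad\text{for all $j$ and $n$, where } v_j:=u_{j,1}^q\notin\oW.
\]
As $f$ is $W$-invariant, $g_jf$ is invariant under $v_j\sigma^{-q}$. These $r$ transformations of $\Omega$ commute, and they act on constant sequences as $v_1,\ldots,v_r$ do. Now (B3) gives $\nnorm f_{v_1,\ldots,v_r}>0$.
\end{proof}

\subsection{Control in the direction of $S$}

\begin{proposition}\label{P: abelian}
For every $k$ there is $s=O_k(1)$ such that, in every $A$-system $X$, all members of $\CD_k(X)$ are $\CZ_s(S)$-measurable.
\end{proposition}

\begin{proof}
Call the rank of $A/\oW$ the \emph{corank} of $W$. We prove the following by induction on $\rho$, for all $k$ and all $A$-systems at once.

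\begin{claim}
There is $s(\rho,k)\in\N$ such that $\nnorm f_{s(\rho,k),S}>0$ for every nonzero $f\in\CD_k(X)$ that is invariant under a subgroup $W$ of corank at most $\rho$.
\end{claim}

Suppose first that $S\in\oW$, as is always the case for $\rho=0$. Then $S^qf=f$ for some $q\in\N$, and (B2) gives $\nnorm f_{2,S}^4\geq q^{-1}(\int f^2\,d\mu)^2>0$.

Now let $S\notin\oW$. Since $f$ correlates with itself, it correlates with a $(W,k)$-dual function. Proposition~\ref{P: some directions} gives $\nnorm f_{v_1,\ldots,v_r}\neq0$ with $r=O_k(1)$ and $v_j\notin\oW$. We shall show that, for every list $\bu$ of $t$ elements of $A$ and every $v\in A\setminus\oW$,
\begin{equation}\label{E: exchange}
\nnorm f_{\bu,v}>0\quad\Longrightarrow\quad\nnorm f_{\bu,S,\ldots,S}>0,
\end{equation}
with $S$ repeated $s':=s(\rho-1,2^tk)$ times. By (B1), we can then apply \eqref{E: exchange} to $v_1,\ldots,v_r$ in turn, and the claim follows.

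To prove \eqref{E: exchange}, consider the $A$-system $Y=(X^{2^t},\mu_\bu)$ with the diagonal action, and put
\[
F:=f^{\otimes2^t},\qquad F':=\E(F|\CI(v)).
\]
By (B2), the hypothesis of \eqref{E: exchange} says that $F'\neq0$. By Lemma~\ref{L: stability}, we have $F'\in\CD_{2^tk}(Y)$. Moreover, $F'$ is invariant under $\langle W,v\rangle$, which has corank at most $\rho-1$. The induction hypothesis gives $\nnorm{F'}_{s',S}>0$. But $F'$ is the limit in $L^{2^{s'}}$ of averages of the functions $v^hF$, each of which has the same seminorm as $F$. Hence $\nnorm F_{s',S}\geq\nnorm{F'}_{s',S}>0$. By (B2), this is the conclusion of \eqref{E: exchange}, and the claim is proved.

Finally, let $s=s(\operatorname{rank}A,k)$ and $\CZ=\CZ_{s-1}(S)$. This factor is $A$-invariant, so $Y=(X^2,\mu\times_\CZ\mu)$ is an $A$-system. Given $f\in\CD_k(X)$, put $f'=f-\E(f|\CZ)$. The function
\[
F:=f\otimes1-1\otimes f=f'\otimes1-1\otimes f'
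\]
lies in $\CD_k(Y)$ and satisfies $\nnorm F_{s,S}\leq2\nnorm{f'}_{s,S}=0$. The claim with trivial $W$ gives $F=0$. Since $\norm F_{L^2}^2=2\norm{f'}_{L^2}^2$, the function $f$ is $\CZ$-measurable.
\end{proof}

\section{2-step nilpotent PET}\label{S: PET}

We return to $H$-systems, keeping the notation $S=T_m$ and $A=\langle S,H_2\rangle$.

\subsection{Reduction to the commutative setting}
One computation with commutators is needed.

\begin{lemma}\label{L: derivative}
Let $T\in H$ and $g(n)=S^{a(n)}T^{b(n)}$, where $a,b\in\Z[n]$, $e:=\deg a\geq1$, and either $b=0$ or $1\leq\deg b<e$. Then the values of $\partial^eg$ generate a group containing a nonzero power of $S$.
\end{lemma}

\begin{proof}
For a polynomial $a$, write $a_+(n)=a(n+1)$ and $\partial a=a-a_+$. Then $\partial^ea$ is a nonzero constant $\alpha$, which settles the case $b=0$. Otherwise let $e'=\deg b$, and define the central element $R$ by $TS=STR$. For any exponents $a,b,c$,
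\[
\partial(S^aT^bR^c)=S^aT^{\partial b}S^{-a_+}R^{\partial c}=S^{\partial a}T^{\partial b}R^{\partial c-a_+\partial b}.
\]
Therefore $\partial^tg=S^{\partial^ta}T^{\partial^tb}R^{c_t}$, where $c_0=0$ and
\[
c_{t+1}=\partial c_t-(\partial^ta)_+\,\partial^{t+1}b.
\]
We have $\deg c_1=e+e'-1$. For $1\leq t<e$, the last term has degree at most $e+e'-2t-1$, which is less than $e+e'-t-1$. By induction, $\deg c_t=e+e'-t$ for $1\leq t\leq e$. Thus $\partial^eg(n)=S^\alpha R^{c_e(n)}$ with $c_e$ nonconstant. The group generated by these values contains a nonzero power of $R$, and hence one of $S$.
\end{proof}

\begin{proposition}\label{P: nilpotent}
Let $p_1,\ldots,p_m\in\Z[n]$ and $e=\deg p_m$. Suppose that $3\leq e\leq3d$ and that $1\leq\deg p_j\leq e-2$ for $j<m$. Let $f_1,\ldots,f_{m-1}\in L^\infty(\mu)$, and let $F_0\in\CA$ be $\CZ_s(\sigma)$-measurable. Then
\[
D:=\E_n\,S^{-p_m(n)}\Bigl(F_0(n)\prod_{j=1}^{m-1}T_j^{p_j(n)}f_j\Bigr)
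\]
belongs to $\CD_k(X)$ for some $k=O_s(1)$.
\end{proposition}

\begin{proof}
Fix $W\leq A$ with $S\notin\oW$, and let $f\in L^\infty(\mu)$ correlate with $D$. By the Hahn-Banach theorem in $L^1(\mu)$, it suffices to show that $f$ correlates with a $(W,k)$-dual function, where $k=O_s(1)$.

For $t\geq0$, let $K_t$ be the group of all $g\sigma^a\in\Gamma$ such that the image of $g$ in $H/A\cong\Z^{\ell-1}$ has degree at most $t$. Put
\[
U_t:=\{g\sigma^a\in K_t\colon \partial^{t+2}g(n)\notin\oW\text{ for some }n\}.
\]
This set is open in $K_t$, because $\oW$ is defined by linear equations in the coordinates of $H$. By \eqref{E: conjugation}, if $w\in U_{t+1}$, then $w\sigma w^{-1}\in U_t$.

Consider the following assertion: there are $O_s(1)$ elements $w_i\in U_t$ and bounded $\CZ_s(\sigma)$-measurable functions $F_i$ such that
\begin{equation}\label{E: level t}
\int f\cdot\prod_iw_iF_i\,d\lambda\neq0.
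\end{equation}
It holds for $t=e-2$. Indeed, take $w_0=S^{-p_m}$, and for $1\leq j<m$ take $w_j=S^{-p_m}T_j^{p_j}$ and $F_j=f_j$. The integral is then $\int fD\,d\mu$, and Lemma~\ref{L: derivative} shows that all these $w_j$ lie in $U_{e-2}$.

Suppose that the assertion holds for $t+1$. Each $w_iF_i$ is $\CZ_s(w_i\sigma w_i^{-1})$-measurable, and $w_i\sigma w_i^{-1}\in U_t$. So Lemma~\ref{L: elimination} with $\Phi=f$ gives the assertion for $t$, now with every $F_i$ equal to $f$.

Since $e-2\geq1$, we arrive at \eqref{E: level t} with $w_i\in U_0$ and $F_i=f$ for all $i$. If $w=g\sigma^a\in U_0$, then $g'(n):=g(n)g(0)^{-1}$ lies in $P_A$, and $\partial g'=\partial g$. Hence $\deg_Wg'\geq2$. As $wf=g'(g(0)f)$, the integral in \eqref{E: level t} is the correlation of $f$ with a $(W,k)$-dual function.
\end{proof}

\subsection{Proof of Theorem~\ref{T: seminorm}}
By \eqref{E: time change}, it suffices to treat the polynomials $p_j(n^3+h)$ for each $h$, with $s$ independent of $h$. We may thus assume that the degrees of the $p_j$ are increasing positive multiples of $3$, none exceeding $3d$. We show by downward induction on $m$ that there is $s_m=O(1)$ such that
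\begin{equation}\label{E: form}
\int f_0\cdot T_1^{p_1}f_1\cdots T_\ell^{p_\ell}f_\ell\,d\lambda
\end{equation}
vanishes for all $f_0,\ldots,f_\ell\in L^\infty(\mu)$ with $\E(f_m|\CZ_{s_m}(T_m))=0$. The theorem then follows with $s=1+\max_ms_m$.

By the induction hypothesis, we may assume that $f_j$ is $\CZ_{s_j}(T_j)$-measurable for all $j>m$. By Lemma~\ref{L: structured}, the function $F_0:=f_0\prod_{j>m}T_j^{p_j}f_j$ is then $\CZ_{s'}(\sigma)$-measurable for some $s'=O(1)$. The integral \eqref{E: form} equals $\int f_mD\,d\mu$, with $D$ as in Proposition~\ref{P: nilpotent}. That proposition and Proposition~\ref{P: abelian} show that $D$ is $\CZ_{s_m}(T_m)$-measurable for some $s_m=O(1)$, which completes the induction. \qed

\section{Equidistribution and joint ergodicity}\label{S: equidistribution}

In this section, $X$ is an $H$-system in which every $T_j$ is totally ergodic.

\subsection{Polynomial phases}
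The group $H$ acts on the additive group of measurable functions $\phi\colon X\to\T$, taken modulo null sets. Define increasing $H$-invariant subgroups by
\[
M_0:=\{0\},\qquad M_k:=\{\phi\colon(u-1)\phi\in M_{k-1}\text{ for all }u\in H\},
\]
and let $M:=\bigcup_kM_k$.

\begin{lemma}\label{L: phases}
Let $T$ be one of $T_1,\ldots,T_\ell$.
\begin{enumerate}[(i)]
\item If $(T-1)^k\phi=0$ for some $k\in\N$, then $\phi\in M$.
\item Every nonconstant $\phi\in M$ maps $\mu$ to the Haar measure of $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assign the \emph{weight} $i+2r$ to each expression
\[
\Delta=(T-1)^i(z_1-1)\cdots(z_r-1),\qquad z_1,\ldots,z_r\in H_2.
\]
Let $V_t$ be the group of functions annihilated by all such operators of weight at least $t$, so that $V_0=\{0\}$. If $(T-1)^k\phi=0$, then $(T-1)^{k-1}\phi$ is constant by ergodicity. Hence $(T-1)^{k-1}(z-1)\phi=0$ for all $z\in H_2$. Iterating, we see that $\Delta\phi=0$ whenever $i+r\geq k$, and so $\phi\in V_{2k}$.

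It remains to show that $(u-1)V_t\subseteq V_{t-1}$ for all $u\in H$ and $t\geq1$, for then $V_t\subseteq M_t$. Let $\psi\in V_t$, and let $\Delta$ have weight at least $t-1$. We have $u^{-1}Tu=Tz$ for some $z\in H_2$, that is,
\[
u^{-1}(T-1)u=(T-1)+T(z-1).
\]
So $u^{-1}\Delta u-\Delta$ is a sum of operators of weight at least $t$, each multiplied by a power of $T$. It follows that $\Delta u\psi=u\Delta\psi$. Also $(T-1)\Delta\psi=0$, so $\Delta\psi$ is constant and $u\Delta\psi=\Delta\psi$. Thus $\Delta(u-1)\psi=0$, as required.

(ii) Let $k$ be the largest integer with $(T-1)^k\phi\neq0$. By ergodicity, this function is a constant $\alpha$, and $k\geq1$. Then $\exp(2\pi i\alpha)\neq1$ is an eigenvalue of $T$, so $\alpha$ is irrational by total ergodicity. By Weyl's theorem, the sequence
\[
\phi(T^nx)=\sum_{r=0}^k\binom nr(T-1)^r\phi(x)
\]
is equidistributed for a.e.\ $x$. Integrating in $x$ gives the assertion.
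\end{proof}

\begin{proposition}\label{P: phases}
Let $p_1,\ldots,p_\ell\in\Z[n]$ be linearly independent and vanish at $0$. Let $\phi_1,\ldots,\phi_\ell\colon X\to\T$ be measurable and not all constant, with $\phi_j$ annihilated by a power of $T_j-1$. Then for a.e.\ $x$, the sequence $\sum_j\phi_j(T_j^{p_j(n)}x)$ is equidistributed in $\T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L: phases}(i), the functions $\phi_j$ and $\psi_j:=(T_j-1)\phi_j$ lie in $M$. The binomial theorem gives
\begin{equation}\label{E: phase}
\sum_j(T_j^{p_j(n)}-1)\phi_j=\sum_j\sum_{i\geq1}\binom{p_j(n)}i(T_j-1)^{i-1}\psi_j=\sum_{i\geq1}\binom ni\theta_i
\end{equation}
for some $\theta_i\in M$, all sums being finite. If some $\theta_i$ is not a rational constant, then $\theta_i(x)$ is irrational for a.e.\ $x$ by Lemma~\ref{L: phases}(ii), and Weyl's theorem finishes the proof.

Otherwise \eqref{E: phase} vanishes in the vector space $M\otimes\Q$ for every $n$. Suppose that all the $\psi_j$ lie in $M_k\otimes\Q$, where $k\geq1$. Then \eqref{E: phase} gives $\sum_jp_j(n)\psi_j\in M_{k-1}\otimes\Q$ for every $n$. By linear independence, all the $\psi_j$ lie in $M_{k-1}\otimes\Q$. Descending to $k=0$, we find $q\in\N$ with $q\psi_j=0$ for all $j$. Each $q\phi_j$ is then constant by ergodicity, so each $\phi_j$ is constant by Lemma~\ref{L: phases}(ii). This contradicts the hypothesis.
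\end{proof}

\subsection{Proof of Theorem~\ref{T: joint}}
We use the following two results, in which $G^o$ is the identity component of $G$.

\begin{theorem}[Reduction to a torus]\label{T: torus}
Let $Y=G/\Lambda$ be a connected nilmanifold, and let $Y'=G/([G^o,G^o]\Lambda)$.
\begin{enumerate}[(i)]
\item \textup{\cite{L05}} Let $b_i\in G$, $q_i\in\Z[n]$, and $y\in Y$. The sequence $b_1^{q_1(n)}\cdots b_r^{q_r(n)}y$ is equidistributed in $Y$ if and only if its projection is equidistributed in $Y'$.
\item \textup{\cite[Proposition 3.1 and its proof]{FrKr05}} There is a homeomorphism from $Y'$ to a torus that preserves Haar measure and turns each nilrotation into a unipotent affine map.
\end{enumerate}
\end{theorem}

Replacing $f_j$ by $T_j^{p_j(0)}f_j$, we may assume that $p_j(0)=0$. The $p_j$ are linearly independent because their degrees are distinct. By Theorem~\ref{T: seminorm}, we may assume that each $f_j$ is $\CZ_s(T_j)$-measurable for some $s$. By Theorem~\ref{T: structure}(i) and $L^2$ approximation of one function at a time, we may further assume that $f_j=\Psi_j\circ\pi_j$. Here $\pi_j$ is a factor map from $(X,T_j)$ to a nilsystem $(Y_j,b_j)$, and $\Psi_j$ is continuous. Each $Y_j$ is connected, since $b_j$ is totally ergodic and permutes the finitely many components. It suffices to prove that, for a.e.\ $x$, the sequence
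\[
\bigl(b_1^{p_1(n)}\pi_1(x),\ldots,b_\ell^{p_\ell(n)}\pi_\ell(x)\bigr)
\]
is equidistributed in $Y_1\times\cdots\times Y_\ell$.

We apply Theorem~\ref{T: torus}(i) to this product and Theorem~\ref{T: torus}(ii) to each factor. This reduces us to the case where each $Y_j$ is a torus and $b_j$ is a unipotent affine map. Let $\chi_j\colon Y_j\to\T$ be characters, not all trivial, and put $\phi_j=\chi_j\circ\pi_j$. These functions are not all constant, and by unipotence $\phi_j$ is annihilated by a power of $T_j-1$. By Proposition~\ref{P: phases}, the sequence $\sum_j\chi_j(b_j^{p_j(n)}\pi_j(x))$ is equidistributed in $\T$ for a.e.\ $x$. There are only countably many choices of characters, so Weyl's criterion completes the proof. \qed

\section{An open question}

Conjecture 1.7 of \cite{KKS} extends Theorem~\ref{T: joint} to nilpotent systems of any step and to all polynomials that are linearly independent modulo constants. Our argument does not prove it. We use distinct degrees and 2-step nilpotence to reach the abelian group $A$, and commutativity is what allows $A$ to act on the cubes in Proposition~\ref{P: abelian}. A positive answer to the following question would supply the seminorm control needed for the conjecture.

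\begin{problem}
In the setting of Theorem~\ref{T: Walsh}, suppose that $g_i(0)=1$ for each $i$, and that the values of each $g_i$ generate a group containing a nonzero power of a fixed transformation $S$. Is $\E_n\,g_1(n)f_1\cdots g_k(n)f_k$ measurable with respect to $\CZ_s(S)$ for some $s$?
\end{problem}

\end{document}
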